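\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rectifiability on almost every translate]{Absolute Continuity of Elliptic Measure Implies Rectifiability on Almost Every Translate}
\author{Claude}
\date{Autonomous unpublished manuscript}

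\begin{abstract}
Let $L=\operatorname{div}A\nabla$ be a symmetric elliptic operator on $\ree$ whose coefficients are only bounded and measurable. We prove that on almost every translate of a bounded domain with the capacity density condition, elliptic measure is rectifiable on each set of finite $H^n$ measure where it is absolutely continuous. We also prove that an ADR boundary of a corkscrew domain is uniformly rectifiable if bounded solutions are $\eps$-approximable uniformly on all translates. Both statements fail for a single translate. The method also gives a converse to the absolute continuity theorems for $t$-independent operators.
\end{abstract}

\maketitle

\section{Introduction}

The rectifiability of a boundary can be read off from its harmonic measure \cite{AHM}, and its uniform rectifiability from the $\eps$-approximability of harmonic functions \cite{GMT,BT}. How regular must the coefficients of an elliptic operator be for these theorems to survive? We show that no regularity is needed, provided that the domain is allowed to move relative to the coefficients.

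Throughout, $L=\operatorname{div}A\nabla$, where $A$ is a real symmetric measurable matrix on $\ree$ with $\Lambda^{-1}I\le A\le\Lambda I$. We write $\om_z=\om+z$ and $\Theta^*(\mu,x)=\limsup_{r\to0}r^{-n}\mu(B(x,r))$. The remaining terms are defined in Section \ref{s:prelim}.

\begin{theorem}\label{t:main}
Let $\om\subset\ree$, $n\ge1$, be a bounded domain satisfying the capacity density condition. For almost every $z\in\ree$, the elliptic measure $\omega_z$ of $L$ in $\om_z$ has the following property:
\begin{equation}\label{e:conclusion}
\omega_z\text{-almost every $x$ with }0<\Theta^*(\omega_z,x)<\infty\text{ is a cone point of }\om_z.
\end{equation}
For such $z$, the measure $\omega_z|_F$ is $n$-rectifiable whenever $F$ is a Borel set with $H^n(F)<\infty$ and $\omega_z|_F\ll H^n$.
\end{theorem}

The exceptional set of translations does not depend on $F$. In particular, if $\pom$ has finite measure and is purely unrectifiable, then $\omega_z\perp H^n|_{\pom_z}$ for almost every $z$. Our second result is quantitative.

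\begin{theorem}\label{t:UR}
Let $\om\subset\ree$, $n\ge2$, be an open set with the corkscrew condition and ADR boundary. Assume one of the following, with constants independent of $z\in\ree$.
\begin{enumerate}
\item[(a)] Bounded solutions of $Lw=0$ in $\om_z$ are $\eps$-approximable for every $\eps\in(0,1)$.
\item[(b)] Bounded solutions of $Lw=0$ in $\om_z$ satisfy the Carleson measure estimate.
\end{enumerate}
Then $\pom$ is uniformly rectifiable.
\end{theorem}

Theorem \ref{t:main} is a special case of a result in which only some translations are used. Given a linear subspace $W$, we call $\om$ \emph{transversal to $W$} if no blow-up of $\om$ has a $W$-invariant component (Definition \ref{d:trans}). Every domain is transversal to $\ree$.

\begin{theorem}\label{t:W}
Let $\om$ be as in Theorem \ref{t:main} and transversal to a subspace $W\neq\{0\}$. Then \eqref{e:conclusion} holds for almost every $z\in W$, with cones whose axes lie in $W$.
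\end{theorem}

The last assertion of Theorem \ref{t:main} follows from \eqref{e:conclusion}. Indeed, $\Theta^*$ is positive and finite $\omega_z$-almost everywhere on such a set $F$ \cite[Theorem 6.9]{Mat}, and the cone points lie on countably many Lipschitz graphs.

Let us place these results among earlier work. For the Laplacian, the rectifiability of absolutely continuous harmonic measure was proved for arbitrary domains in \cite{AHM}. In simply connected planar domains, \eqref{e:conclusion} goes back to McMillan and Makarov; see \cite{GM}. The theorem of \cite{AHM} was extended to H\"older coefficients in \cite{PPT} and to coefficients of Dini mean oscillation type in \cite{MMP}; see also \cite{AM,TZ}. On the quantitative side, uniform rectifiability implies $\eps$-approximability \cite{HMM}. The converse is due to Garnett, Mourgoglou and Tolsa \cite{GMT}, and its $L^p$ form to Bortz and Tapiola \cite{BT}. Variable coefficient results were obtained under Carleson conditions on $\nabla A$ in \cite{AGMT,HMMTZ}.

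For a fixed domain, some hypothesis on $A$ is unavoidable. David and Mayboroda \cite{DM} constructed a scalar coefficient whose elliptic measure on the four-corner Cantor set is comparable to $H^1$. Bounded solutions can therefore be $\eps$-approximable near a purely unrectifiable boundary \cite{BPTT}. Theorem \ref{t:main} shows that almost every translation of the coefficients destroys any such example.

When the coefficients, or their law, are translation invariant, we obtain statements about $\om$ itself.

\begin{corollary}\label{c:inv}
Let $\om$ be as in Theorem \ref{t:main}. Then \eqref{e:conclusion} holds for $z=0$
\begin{enumerate}
\item[(i)] if $A(x,t)=A(x)$ and $\om$ is transversal to the $t$-axis;
\item[(ii)] almost surely, if $A$ is a stationary random field.
\end{enumerate}
\end{corollary}

Both parts hold because the problem for $(A,\om_z)$ is the problem for $(A(\cdot+z),\om)$; for (ii) one also uses Fubini's theorem. Part (i) is a converse to the absolute continuity theorems for $t$-independent operators above Lipschitz graphs \cite{JK,HKMP}. It applies, for instance, to a tilted square with the four-corner Cantor set removed. The cylinder over the example of \cite{DM} shows that transversality cannot be omitted.

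By \cite{HMM2}, Carleson measure estimates pass from the bounded Lipschitz subdomains of the complement of a uniformly rectifiable set to the whole complement. Theorem \ref{t:UR} therefore yields a characterization.

\begin{corollary}
Suppose that bounded solutions of $L$ satisfy the Carleson measure estimate in every bounded Lipschitz domain, with constants controlled by the Lipschitz character. Let $\om\subset\ree$, $n\geq2$, have the corkscrew condition and ADR boundary. Then $\pom$ is uniformly rectifiable if and only if condition {\rm(b)} of Theorem \ref{t:UR} holds.
\end{corollary}

The proofs use no singular integrals. For the Laplacian, the method of \cite{HLMN} exploits the fact that the derivatives of the Green function are again solutions. This fails for measurable coefficients. In the spirit of Hadamard's variational formula, we differentiate instead with respect to the \emph{position of the domain}, and this derivative is a solution for every $A$. An obstacle problem makes it bounded, and the probabilistic approach to Fatou's theorem \cite{Doob} gives it boundary values. We show that a non-zero boundary value forces a cone, while vanishing boundary values force the upper density to be zero.

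Symmetry of $A$ enters through (D4) below. We do not know whether symmetry or the capacity density condition can be removed.

\section{Preliminaries and Definitions}\label{s:prelim}

We set $\delta(X)=\dist(X,\ree\setminus\om)$ and $\delta_z(X)=\delta(X-z)$.

\begin{definition}[Capacity density, cone points]
The set $\om$ satisfies the \emph{capacity density condition} (CDC) if
\[
\operatorname{cap}\big(\overline{B}(x,r)\setminus\om,B(x,2r)\big)\gtrsim r^{n-1},\qquad x\in\pom,\quad 0<r<\diam\pom.
\]
A point $y\in\pom$ is a \emph{cone point with axis $e$}, $|e|=1$, if for some $\kappa>0$ we have $\delta(y+\rho e)\ge\kappa\rho$ for all small $\rho>0$.
\end{definition}

\begin{definition}[Transversality]\label{d:trans}
A \emph{blow-up} of $\om$ is a set $\{\delta_\infty>0\}$, where $\delta_\infty$ is a locally uniform limit of functions $r_k^{-1}\delta(x_k+r_k\,\cdot)$ with $x_k\in\pom$ and $r_k\to0$. We call $\om$ \emph{transversal to $W$} if no component $\om'$ of a blow-up satisfies $\om'+W=\om'$.
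\end{definition}

Let $\sigma=H^n|_{\pom}$. The boundary is \emph{ADR} if $\sigma(B(x,r))\approx r^n$ for $x\in\pom$ and $r<\diam\pom$; this implies the CDC. The \emph{corkscrew condition} asks that each such $B(x,r)\cap\om$ contain a ball of radius comparable to $r$. An ADR boundary carries a system $\dd$ of dyadic cubes $Q$, with side lengths $\ell(Q)\in2^{\mathbb Z}$ and centers $x_Q$, such that
\[
\pom\cap B(x_Q,a_0\ell(Q))\subset Q\subset B(x_Q,a_1\ell(Q)).
\]
We use uniform rectifiability only through the weak half-space approximation criterion.

\begin{theorem}[\cite{HLMN}]\label{t:WHSA}
Let $n\ge2$, let $\pom$ be ADR and fix $K_0$. Call $Q\in\dd$ \emph{$\eps$-flat} if there is a half-space $H$ such that, with $B=B(x_Q,\eps^{-2}\ell(Q))$,
\[
H\cap B\cap\pom=\emptyset,\qquad \dist(Q,\partial H)\le K_0\ell(Q),\qquad \sup_{Y\in\partial H\cap B}\dist(Y,\pom)\le\eps\ell(Q).
\]
Suppose that for every small $\eps$ and every $R_0\in\dd$, the cubes $Q\subset R_0$ that are not $\eps$-flat satisfy $\sum\sigma(Q)\le C_\eps\sigma(R_0)$. Then $\pom$ is uniformly rectifiable.
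\end{theorem}

\begin{definition}
Bounded solutions in $\om$ are \emph{$\eps$-approximable} if for every solution $w$ with $|w|\le1$ there is $\varphi\in BV_{\rm loc}(\om)$ such that $\|w-\varphi\|_\infty<\eps$ and
\[
\int_{B(x,r)\cap\om}|\nabla\varphi|\le C_\eps r^n,\qquad x\in\pom,\quad r>0.
\]
They satisfy the \emph{Carleson measure estimate} if $\int_{B(x,r)\cap\om}|\nabla w|^2\delta\le Cr^n$ for all such $w$, $x$ and $r$.
\end{definition}

Let $(\gamma_s)_{s\ge0}$ be the continuous strong Markov process on $\ree$ generated by $L$, with law $\PP_X$ when started at $X$. Let $\tau_U$ be its exit time from an open set $U$, and put $\tau_z=\tau_{\om_z}$. The same paths serve for all $z$. We recall some standard facts \cite{FS,FOT,HKM}.

\begin{enumerate}
\item[(D1)] Elliptic measure $\omega_U^X$ is the law of $\gamma_{\tau_U}$ under $\PP_X$. If $w$ is a bounded solution in a bounded set $U$, then $w(\gamma_s)$ converges almost surely as $s\uparrow\tau_U$, and the limit has expectation $w(X)$.

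\item[(D2)] Let two balls $B,B'$ be joined by a Harnack chain of bounded length. There is a time $s$ such that, for $X\in B$ and $S\subset B'$, the path stays in the chain up to time $s$ and has $\gamma_s\in S$ with $\PP_X$-probability at least $c|S|/|B'|$.

\item[(D3)] Assume the CDC, and let $x\in\pom$ and $X\in B(x,r)$. At scales below $\diam\pom$, the path from $X$ leaves $\om$ before $B(x,4r)$ with probability at least $c_0>0$. It leaves $B(x,Kr)$ before $\om$ with probability at most $CK^{-\alpha}$.

\item[(D4)] Let $f$ be the uniform probability density on a ball, and put
\[
\PP=\int\PP_X\,f(X)\,dX,\qquad G_U(X)=\EE_X\int_0^{\tau_U}f(\gamma_s)\,ds.
\]
Then $LG_U=-f$ in $U$, and $G_U$ is a subsolution off $\supp f$. Since $A$ is symmetric, $\int_SG_U$ is the $\PP$-expected time spent in $S$ before $\tau_U$, and $LG_U+f$ is the $\PP$-law of $\gamma_{\tau_U}$. Bounded solutions in $U$ satisfy $\int G_U|\nabla w|^2\lesssim\|w\|_\infty^2$.
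\end{enumerate}

Suppose that $B(X,2r)$ misses $\supp f$. Applying (D4) and Caccioppoli's inequality to $U\setminus\overline B(X,r)$ gives
\begin{equation}\label{e:hit}
\PP\big(\gamma_s\in\overline B(X,r)\text{ for some }s\le\tau_U\big)\lesssim r^{n-1}\sup_{B(X,2r)}G_U.
\end{equation}
We write $G_z=G_{\om_z}$, and from now on $\omega_z$ is the $\PP$-law of $\gamma_{\tau_z}$. If $\om$ is connected and $\supp f\subset\om_z$, Harnack's inequality makes $\omega_z$ comparable to elliptic measure with any fixed pole. All the functions of $z$, $X$ and the path that appear below are jointly measurable, and we use Fubini's theorem without comment.

\section{Three lemmas}

The potential $G_z$ need not be Lipschitz in $z$, so we truncate it. Fix a ball $B_0\supset\supp f$ and $M\ge1$. Let $u_z$ minimize
\[
\int\big(\tfrac12A\nabla\phi\cdot\nabla\phi-f\phi\big)\quad\text{among }\phi\in W_0^{1,2}(B_0)\text{ with }\phi\le M\delta_z.
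\]
We call $X\in B_0$ a \emph{contact point for $z$} if $u_z(X)=M\delta_z(X)$. The symbols $\partial_eu_z$ and $\nabla_zu_z$ always denote derivatives in the parameter $z$, with $X$ fixed.

\begin{lemma}\label{l:family}
The functions $u_z$ have the following properties.
\begin{enumerate}
\item[(a)] $u_z$ is continuous and $0\le u_z\le\min(G_z,M\delta_z)$. If an open set $U\subset B_0$ has no contact points, then $Lu_z=-f$ in $U$ and $G_U\le u_z$.
\item[(b)] $|u_z-u_{z'}|\le M|z-z'|$.
\item[(c)] If $B(X,r)\subset B_0\setminus\supp f$ and $|X'-X|\le r/2$, then
\[
|u_z(X')-u_z(X)|\lesssim M(\delta_z(X)+r)(|X'-X|/r)^\alpha.
\]
\item[(d)] For almost every $z$ on each line parallel to a unit vector $e$, the derivative $\partial_eu_z$ exists off the contact set, is bounded by $M$, and solves $L\partial_eu_z=0$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) follow from the regularity theory of the obstacle problem \cite{HKM,MZ} and the maximum principle. By comparison, $u_z$ dominates every $\phi$ with $\phi_+\in W^{1,2}_0(B_0)$, $L\phi\ge-f$ and $\phi\le M\delta_z$. The function $u_{z'}-M|z-z'|$ qualifies, which proves (b).

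For almost every $z$ on the line, $\partial_eu_z(X)$ exists at all rational $X$. Near a non-contact point, the quotients $(u_{z+te}-u_z)/t$ are solutions bounded by $M$ when $t$ is small. They are equicontinuous, so they converge locally uniformly. This proves (d).
\end{proof}

\begin{lemma}\label{l:count}
Assume the CDC. If $x\in\pom_z$, $r<\diam\pom$ and $S\subset B(x,r)\cap\om_z$ is compact, then
\[
r^{-2}\int_SG_z\lesssim\PP\big(\gamma\text{ visits $S$ before }\tau_z,\ \gamma_{\tau_z}\in B(x,4r)\big).
\]
Consequently, for finitely many such sets $S_i$ with the balls $B(x_i,4r_i)$ disjoint,
\[
\sum_ir_i^{-2}\int_{S_i}G_z\lesssim\PP\Big(\gamma\text{ visits }\bigcup_iS_i\text{ before }\tau_z\Big).
\]
\end{lemma}

\begin{proof}
A passage from $B(x,r)$ to $\partial B(x,4r)$ takes expected time $O(r^2)$, and during it the path leaves $\om_z$ with probability at least $c_0$. So the expected time in $B(x,r)$ before $\tau_z$ is $O(r^2)$ from any starting point. By (D4), the probability of visiting $S$ is $\gtrsim r^{-2}\int_SG_z$. Now apply (D3) at the first visit. For the second claim, note that the events are disjoint.
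\end{proof}

The third lemma is a uniform version of L\'evy's zero-one law. Let $\om$ be bounded. Call an event $\mathcal G$, determined by the path up to time $\tau_z$, \emph{hereditary} if $\gamma\in\mathcal G$ implies $\gamma_{s+\cdot}\in\mathcal G$ for all $s<\tau_z$. Define
\begin{equation}\label{e:hI}
h(X)=1-\PP_X(\mathcal G),\qquad I=\begin{cases}0&\text{if $\gamma_{s+\cdot}\in\mathcal G$ for some $s<\tau_z$},\\1&\text{otherwise}.\end{cases}
\end{equation}
Let $T_r$ be the first time at which $\delta_z(\gamma_s)\le r$.

\begin{lemma}\label{l:late}
If $B,B'$ are joined in $\om_z$ by a Harnack chain of bounded length, then
\begin{equation}\label{e:wH}
\fint_{B'}h\lesssim\inf_Bh.
\end{equation}
Moreover, there are numbers $\zeta(r)\le3$, tending to $0$ as $r\to0$, such that
\[
\EE\big[|h(\gamma_T)-I|;\,T<\tau_z\big]\le\zeta(r)\quad\text{for all stopping times }T\ge T_r.
\]
\end{lemma}

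\begin{proof}
Heredity gives $h(X)\ge\EE_X[h(\gamma_s);s<\tau_z]$, and \eqref{e:wH} follows from (D2).

Let $J=1-I$, and let $J_T$ be the indicator of $\{\gamma_{T+\cdot}\in\mathcal G\}$. On $\{T<\tau_z\}$ we have $J_{T_r}\le J_T\le J$ and $1-h(\gamma_T)=\EE[J_T|\mathcal F_T]$, where $(\mathcal F_s)$ is the filtration of the path. The estimate therefore holds with
\[
\zeta(r)=\EE[J-J_{T_r}]+2\,\EE\big|J-\EE[J|\mathcal F_{T_r}]\big|.
\]
As $r\to0$ we have $T_r\uparrow\tau_z$. The first term tends to zero by monotone convergence, and the second by martingale convergence.
\end{proof}

\section{Cone points and the proof of Theorem \ref{t:W}}

By a countable covering, it suffices to treat $z$ in a small open ball $Z\subset W$ centered at $0$. We choose $f$ and $B_0$ so that, for $z\in2Z$, we have $\om_z\subset B_0$ and $\delta_z$ is uniformly positive on $\supp f$. Then $G_z$ is uniformly bounded. The small balls near the boundary used below all miss $\supp f$. Set
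\[
D_z=\{X\in\om_z:G_z(X)<\tfrac12M\delta_z(X)\}.
\]
This open set has no contact points. We say that the path \emph{ends in $D_z$} if $\gamma_s\in D_z$ for all $s<\tau_z$ close to $\tau_z$. For almost every $z$, Lemma \ref{l:family}(d) and (D1) show that $\partial_eu_z(\gamma_s)$ converges along almost every such path.

\begin{proposition}\label{p:cone}
Let $e\in W$ be a unit vector, and let $N\subset\pom$ be a compact set containing no cone point with axis $e$. For almost every $z\in Z$, almost every path that ends in $D_z$ and has $\gamma_{\tau_z}\in N+z$ satisfies
\[
\lim_{s\uparrow\tau_z}\partial_eu_z(\gamma_s)\ge0.
\]
\end{proposition}

\begin{proof}
We work on one line $z=z_0+te$, index all objects by $t$, and write $S^t=S+z_0+te$. Unless stated otherwise, $t$ ranges over the interval where $z\in Z$. Fix $a\in(0,M)$. Let $\mathcal G_t$ be the event that the path stays in $D_t$ until $\tau_t$, exits in $N^t$, and has $\lim\partial_tu_t(\gamma_s)<-a$. This event is hereditary. Let $h_t$, $I_t$ and $\zeta_t$ be the associated objects, and write $h_t[B]=\fint_{B^t}h_t$. For almost every $(t,X)$ with $X\in\om_t$,
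\begin{equation}\label{e:deriv}
\partial_tu_t(X)\le-a+2Mh_t(X).
\end{equation}
In $D_t$ this follows from (D1), and elsewhere $h_t=1$.

We assume that $\int\PP(I_t=0)\,dt>0$ and derive a contradiction. Put $\kappa=a/(10M)$. Constants may depend on $a$ and $M$; two of them, $C_1$ and $c_1$, are specified in Step 4. After these we choose a small $\beta>0$, then a much smaller $\beta_1>0$, and finally a small scale $r$.

\medskip\noindent\emph{Step 1: many starting balls.}
Let $T$ be the first time at which $\delta_t(\gamma)\le r$. If $|s|\le r/4$, then $T<\tau_{t+s}$ and $\delta_{t+s}(\gamma_T)\le2r$. By Lemma \ref{l:late},
\[
\EE|h_{t+s}(\gamma_T)-I_t|\le\zeta_{t+s}(2r)+\EE|I_{t+s}-I_t|.
\]
For each path, $t\mapsto I_t$ is bounded and measurable. Translation is continuous in $L^1$, so the $t$-integral of the right side tends to zero with $r$, uniformly in $s$. Hence, on a set of $(t,\gamma)$ whose measure is bounded below as $r\to0$,
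\[
h_t(\gamma_T)<1\quad\text{and}\quad\fint_{|s|<r/4}h_{t+s}(\gamma_T)\,ds\le\beta_1.
\]
The first inequality implies $\gamma_T\in D_t$.

Let $\mathcal Y$ be a maximal $r/10$-separated subset of $\{\delta=r\}$, and choose $Y\in\mathcal Y$ with $\gamma_T\in B(Y,r/10)^t$. Harnack's inequality and \eqref{e:wH} give
\begin{equation}\label{e:start}
\sup_{B(Y,r/2)^t}G_t\le Cr,\qquad\fint_{|s|<r/4}h_{t+s}[B(Y,r/2)]\,ds\le C\beta_1.
\end{equation}
When the first bound holds, \eqref{e:hit} shows that $B(Y,r/10)^t$ is visited with probability $O(r^n)$. Therefore
\begin{equation}\label{e:many}
\int\#\{Y\in\mathcal Y:\eqref{e:start}\text{ holds}\}\,dt\gtrsim r^{-n}.
\end{equation}

\medskip\noindent\emph{Step 2: few transition balls.}
Call $B=B(X,\varrho)\subset\{\delta\le r\}$ a \emph{transition ball for $t$} if
\[
4\varrho\le\delta(X)\le8\varrho/\kappa,\qquad G_t\ge c_1\varrho\text{ on }B^t,\qquad\beta<h_t[B]\le C_1\beta.
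\]
By \eqref{e:wH} and Chebyshev's inequality, $c\beta\le h_t\le1/2$ on half of $B^t$. On that half $|h_t-I_t|\ge c\beta$, whatever the value of $I_t$.

Enclose each transition ball in a ball of comparable radius centered on $\pom$, and apply Vitali's lemma to the fourfold dilates of the enclosing balls. By Lemmas \ref{l:count} and \ref{l:late}, the selected balls satisfy $\sum\varrho_i^n\lesssim\zeta_t(r)/\beta$.

Let $E(t,Y)\subset e^\perp$ be the union of the orthogonal projections of the transition balls for $t$ that lie in $B(Y,3r)$. Each selected ball is within distance $O(r)$ of boundedly many $Y\in\mathcal Y$. Hence
\[
\int\sum_{Y\in\mathcal Y}H^n(E(t,Y))\,dt\longrightarrow0\quad\text{as }r\to0,
\]
also when $t$ ranges over a slightly larger interval. In view of \eqref{e:many}, for small $r$ there is a pair $(t_0,Y)$ that satisfies \eqref{e:start} and
\begin{equation}\label{e:few}
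\fint_{|t-t_0|<r/4}H^n(E(t,Y))\,dt\le\beta_1r^n.
\end{equation}

\medskip\noindent\emph{Step 3: choice of a line.}
Put $w=\kappa r/30$. On the segment from $Y$ to a nearest point of $\pom$, take the point $Y'$ with $\delta(Y')=w$. Let $\Delta$ be the disc of radius $w/2$ centered at $Y'$ and orthogonal to $e$. For $\xi\in\Delta$ and $|t-t_0|<r/4$, call $t$ \emph{exceptional for $\xi$} if $h_t[B(Y,r/2)]>\sqrt{\beta_1}$ or if $\xi$ projects into $E(t,Y)$.

By \eqref{e:start} and \eqref{e:few}, the exceptional pairs have relative measure $O(\sqrt{\beta_1})$. Fubini's theorem and the Hardy--Littlewood maximal theorem give $\xi\in\Delta$ and $t_*$, with $|t_*-t_0|<r/8$, such that
\begin{equation}\label{e:exc}
|\{t\text{ exceptional for }\xi:|t-t_*|\le\rho\}|\le\beta\rho,\qquad0<\rho\le r/8.
\end{equation}

We now lower a cone along this line until it touches the boundary. Let $\rho_0$ be the largest number such that $\delta(\xi-se)\ge\kappa(\rho_0-s)$ for $0\le s\le\rho_0$. Then $w/2\le\rho_0\le3w/(2\kappa)=r/20$. With $y=\xi-\rho_0e$, we have
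\begin{equation}\label{e:cone}
\delta(y+\rho e)\ge\kappa\rho,\qquad0\le\rho\le\rho_0.
\end{equation}
By maximality, equality holds at some $\rho_*\in[0,\rho_0]$. It follows that
\begin{equation}\label{e:near}
\delta(y+\rho e)\le2\rho,\qquad\rho_*/2\le\rho\le\rho_0.
\end{equation}

\medskip\noindent\emph{Step 4: descent along the line.}
Let $B_\rho=B(y+\rho e,\kappa\rho/4)$ and $\rho_k=2^{-k}\rho_0$. We claim that whenever $\rho_k\ge\rho_*$,
\begin{equation}\label{e:ind}
h_t[B_{\rho_k}]\le\beta\quad\text{for all non-exceptional $t$ with }|t-t_*|\le2\rho_k.
\end{equation}
A Harnack chain whose length depends only on $\kappa$ joins $B(Y,r/2)$ to $B_{\rho_0}$. So the case $k=0$ follows from \eqref{e:wH} if $\beta_1$ is small.

Assume \eqref{e:ind} for some $k$. By \eqref{e:cone} and \eqref{e:wH}, there is $C_1$ such that, for the same $t$,
\begin{equation}\label{e:C1}
h_t[B]\le C_1\beta\quad\text{for balls $B\subset B_\rho$ of radius at least $\kappa\rho/8$},\quad\rho_k/4\le\rho\le\rho_k.
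\end{equation}
Let $\rho_k/2\le\rho\le\rho_k$ and $|t_1-t_*|\le\rho_k$, and consider the fixed ball $B'=(\frac12B_\rho)^{t_1}$. For $t_1\le t\le t_1+\rho/2$ it lies in $(B_{\rho-(t-t_1)})^t$. We integrate \eqref{e:deriv} over these $t$, using \eqref{e:C1}, \eqref{e:exc} and $u\ge0$. If $\beta$ is small, we obtain
\begin{equation}\label{e:lower}
\fint_{B'}u_{t_1}\ge-\int_{t_1}^{t_1+\rho/2}\fint_{B'}\partial_tu_t\,dX\,dt\ge\Big(\frac a2-C\beta\Big)\rho\ge\frac{a\rho}4.
\end{equation}

Take $\rho=\rho_{k+1}$. Since $G_t\ge u_t$, Harnack's inequality gives $G_t\ge c_1\kappa\rho_{k+1}/4$ on $(B_{\rho_{k+1}})^t$ for $|t-t_*|\le2\rho_{k+1}$. This defines $c_1$; neither $c_1$ nor $C_1$ depends on $\beta$ or $k$. If $\rho_{k+1}\ge\rho_*$, then by \eqref{e:cone}, \eqref{e:near} and \eqref{e:C1} the ball $B_{\rho_{k+1}}$ meets every requirement of a transition ball except possibly $h_t[B_{\rho_{k+1}}]>\beta$. Its center is on the line through $\xi$, so it is not a transition ball for non-exceptional $t$. This proves \eqref{e:ind} for $k+1$.

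Suppose that $\rho_*>0$. Then \eqref{e:lower} holds with $\rho=\rho_*$. But $u_{t_1}\le M\delta_{t_1}$ and $\delta(y+\rho_*e)=\kappa\rho_*$, so
\[
\frac{a\rho_*}4\le\frac98M\kappa\rho_*=\frac{9a\rho_*}{80},
\]
which is false.

Suppose that $\rho_*=0$. Then $y$ is a cone point with axis $e$, so $\dist(y,N)>0$. For large $k$, (D3) shows that a path from $(B_{\rho_k})^t$ exits outside $N^t$ with probability at least $c_0$. Hence $h_t[B_{\rho_k}]\ge c_0$, contrary to \eqref{e:ind} if $\beta<c_0$.

Thus $\PP(I_t=0)=0$ for almost every $t$. Letting $a\to0$ along a sequence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:W}]
Let $e_1,\dots,e_m$ be an orthonormal basis of $W$, and let $\mu$ be the measure $dz\,d\omega_z(\cdot+z)$ on $Z\times\pom$. If the theorem fails, there are $\lambda<\infty$ and a compact set $\Sigma\subset Z\times\pom$ with $\mu(\Sigma)>0$ and the following properties. For $(z,x)\in\Sigma$, the point $x$ is not a cone point with any of the axes $\pm e_j$, and
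\[
\Theta^*(\omega_z,x+z)>0,\qquad\omega_z(B(x+z,r))\le\lambda r^n\quad\text{for all }r>0.
\]
Let $N$ be the projection of $\Sigma$ to $\pom$, and put $\Sigma_z=\{x+z:(z,x)\in\Sigma\}$.

\medskip\noindent\emph{Step 1: choice of $M$.}
Let $X\in\om_z\setminus D_z$, let $\varrho=\delta_z(X)\le C/M$, and let $x\in\pom_z$ be nearest to $X$. Lemma \ref{l:count} with $S=\overline B(X,\varrho/2)$ gives
\begin{equation}\label{e:high}
\omega_z(B(x,8\varrho))\gtrsim M\varrho^n.
\end{equation}
If $M$ is large in terms of $\lambda$, the ball $B(x,8\varrho)$ therefore misses $\Sigma_z$. A path from $X$ exits in this ball with probability at least $c_0$. So the probability of visiting $\om_z\setminus D_z$ within distance $\rho$ of $\Sigma_z$ is at most
\[
c_0^{-1}\omega_z\big(\{0<\dist(\cdot,\Sigma_z)\le10\rho\}\big),
\]
which tends to zero with $\rho$. Hence almost every path that exits in $\Sigma_z$ ends in $D_z$.

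The sets $D_z$ increase to $\om_z$ as $M\to\infty$, so each such path lies entirely in $D_z$ for large $M$. Let $\omega_z'\le\omega_z$ be the exit distribution of the paths that stay in $D_z$ until $\tau_z$. We fix $M$ so that $\int\omega_z'(\Sigma_z)\,dz>0$.

By differentiation of measures, $\Theta^*(\omega'_z,\cdot)>0$ at $\omega_z'$-almost every point of $\Sigma_z$. By \eqref{e:hit} and Lemma \ref{l:family}(a), $\omega_z'(B(x,r))\lesssim r^{n-1}\sup_{B(x,2r)}u_z$. So there are $\theta>0$ and $\Sigma'\subset\Sigma$ with $\mu(\Sigma')>0$ such that, for each $(z,x)\in\Sigma'$,
\begin{equation}\label{e:fat}
\sup_{B(x+z,r)}u_z\ge\theta r
\end{equation}
for arbitrarily small $r$.

\medskip\noindent\emph{Step 2: the derivatives vanish on $N$.}
Define $h_z$, $I_z$ and $\zeta_z$ from the hereditary event that the path stays in $D_z$ until $\tau_z$ and exits in $N+z$. Apply Proposition \ref{p:cone} to the vectors $\pm e_j$. For almost every $z$, each $\partial_{e_j}u_z$ tends to zero along $\PP$-almost every path with $I_z=0$. Since $G_z>0$ in $\om_z$, the same holds under $\PP_X$ for almost every $X$. By (D1), and because $h_z=1$ off $D_z$,
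\begin{equation}\label{e:vanish}
|\partial_{e_j}u_z(X)|\le Mh_z(X)\quad\text{for almost every $(z,X)$ with $X\in\om_z$}.
\end{equation}

\medskip\noindent\emph{Step 3: use of transversality.}
We claim that there is $K$ such that \eqref{e:fat}, with $(z,x)\in\Sigma$ and $r<K^{-2}$, implies
\begin{equation}\label{e:nondeg}
\int_{W\cap B(z,Kr)}\int_{B(x+z,Kr)}G_{z'}h_{z'}\,dX\,dz'\ge K^{-1}r^{m+n+2}.
\end{equation}
Otherwise take counterexamples with $K\to\infty$, and rescale them so that $z=x=0$ and $r=1$, dividing $u$, $G$ and $\delta$ by $r$. Along a subsequence the distance functions converge to some $\delta_\infty$. By Lemma \ref{l:family}, we may assume that the rescaled families converge locally uniformly to a function $u^\infty_z(X)$ with
\[
0\le u^\infty_z(X)\le M\delta_\infty(X-z).
\]
By \eqref{e:fat}, $u_0^\infty$ is positive at some point of a component $\om'$ of $\{\delta_\infty>0\}$.

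Suppose that $X$ is a contact point for $z=0$ in a fixed compact subset of $\om'$. Then $G_{z'}(X)\ge u_{z'}(X)\ge\frac34M\delta_{z'}(X)$ for small $z'$. By interior regularity, $G_{z'}\ge\frac12M\delta_{z'}$ on a ball of fixed radius, and $h_{z'}=1$ on that ball. This bounds the integral in \eqref{e:nondeg} from below, so it happens only finitely often. Harnack's inequality therefore passes to the limit, and $u^\infty_0>0$ throughout $\om'$.

Where $u^\infty>0$, the functions $G\ge u$ are locally bounded below, so $h\to0$ in $L^1_{\rm loc}$. By \eqref{e:vanish}, $u^\infty$ is locally constant in $z$ wherever it is positive. For $X\in\om'$, the continuous function $z\mapsto u_z^\infty(X)$ is thus a positive constant on $W$. Hence $\delta_\infty(X-z)>0$ for all $z\in W$. This means that $\om'+W=\om'$, contrary to transversality.

\medskip\noindent\emph{Step 4: counting.}
Where $h_{z'}<1$ we have $G_{z'}\le M\delta_{z'}$. So for a small $c'>0$, the set $\{h_{z'}<c'\}$ contributes at most half of the right side of \eqref{e:nondeg}.

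Fix a small $\rho$. For each $(z,x)\in\Sigma'$ choose $r<\rho$ satisfying \eqref{e:fat}. By Vitali's lemma we select disjoint products $B(z_i,8Kr_i)\times B(x_i,8Kr_i)$ whose fivefold dilates cover $\Sigma'$. The growth bound on $\Sigma$ gives $\mu(\Sigma')\lesssim\sum r_i^{m+n}$.

For fixed $z'$, the balls $B(x_i+z',8Kr_i)$ with $|z'-z_i|<Kr_i$ are disjoint. By \eqref{e:nondeg} and Lemma \ref{l:count},
\[
\mu(\Sigma')\lesssim\int_Zp_\rho(z')\,dz'.
\]
Here $p_\rho(z')$ is the supremum of the probabilities of visiting, before $\tau_{z'}$, a compact subset of
\[
\{X\in\om_{z'}:h_{z'}(X)\ge c',\ \dist((z',X-z'),\Sigma)\le C\rho\}.
\]
By Lemma \ref{l:late},
\[
p_\rho(z')\le\frac{\zeta_{z'}(C\rho)}{c'}+\PP\Big(I_{z'}=1,\ \min_{s\le\tau_{z'}}\dist((z',\gamma_s-z'),\Sigma)\le C\rho\Big).
\]
Since $\Sigma$ is compact, the right side tends to $\PP(I_{z'}=1,\ \gamma_{\tau_{z'}}\in\Sigma_{z'})$ as $\rho\to0$. This probability is zero by Step 1. Dominated convergence gives $\mu(\Sigma')=0$, a contradiction.
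\end{proof}

\section{A corona decomposition for translates and the proof of Theorem \ref{t:UR}}

We now assume the hypotheses of Theorem \ref{t:UR}. They enter only through the next lemma, which adapts the random sign argument of \cite{GMT}, also used in \cite{AGMT,BT}. It holds uniformly on all translates, and we state it for $z=0$.

\begin{lemma}\label{l:pack}
Let $\mathcal F$ be a family of subcubes of $R_0\in\dd$, and let $c>0$. For $R\in\mathcal F$, suppose that $X_R\in B(x_R,\ell(R))$, $\delta(X_R)\ge c\ell(R)$ and $\omega_\om^{X_R}(E_R)\ge c$, where the Borel sets $E_R$ are pairwise disjoint. Then $\sum_{\mathcal F}\sigma(R)\le C(c)\sigma(R_0)$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ is finite. Let $y_R\in\pom$ be nearest to $X_R$. A path from $X_R$ visits $B(y_R,s\ell(R))$ with probability $O(s^{n-1})$. So for small $s$, the solution
\[
w_R(X)=\omega_\om^X\big(E_R\setminus B(y_R,s\ell(R))\big)
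\]
is at least $c/2$ at $X_R$. By interior regularity and (D3), there are balls $V_R^1,V_R^2$ of radius comparable to $\ell(R)$ with $w_R\ge c/4$ on $V_R^1$ and $w_R\le c/8$ on $V_R^2$. We may take both inside $V_R=B(X_R,(1-s')\delta(X_R))$, where $s'=s'(c)>0$.

Let $w=\sum\pm w_R$ with independent random signs, so that $|w|\le1$. Changing the sign of $w_R$ shows that $|\fint_{V_R^1}w-\fint_{V_R^2}w|\ge c/8$ with probability at least $1/2$. For some choice of signs, this inequality holds on a subfamily carrying half of $\sum\sigma(R)$.

For $R$ in this subfamily, Poincar\'e's inequality gives $\int_{V_R}|\nabla w|^2\delta\gtrsim\sigma(R)$. It also gives $\int_{V_R}|\nabla\varphi|\gtrsim\sigma(R)$ whenever $\|w-\varphi\|_\infty<c/32$. The balls $V_R$ have bounded overlap and lie in $B(x_{R_0},C\ell(R_0))$. Either hypothesis now yields the bound.
\end{proof}

Our stopping time argument runs over cubes and translations simultaneously. We shall fix $\vartheta$, $\theta$, $M$ and $\eta$ in this order, with $\eta$ a small power of $2$. Put $C_*=a_1+10$. For $R\in\dd$, choose $X_R\in B(x_R,\vartheta\ell(R))$ with $\delta(X_R)\ge\vartheta'\ell(R)$, where $\vartheta'\approx\vartheta$.

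A \emph{pair} $(R,P)$ consists of $R\in\dd$ and a Euclidean dyadic cube $P$ of side $\eta\ell(R)$, with center $z_P$. Pairs are ordered by inclusion. To describe the objects attached to $(R,P)$, we rescale so that $\ell(R)=1$. Let $f$ be uniform on $B(X_R+z_P,\vartheta'/4)$, let $B_0=B(x_R+z_P,a_0/2)$, and let $u_z$ be the family of Lemma \ref{l:family}. We require $\diam P\le\vartheta'/4$. By (D3), we can fix $\vartheta$ so that, for $z\in P$,
\begin{equation}\label{e:deep}
\PP(\tau_{B_0}\le\tau_z)\le1/4.
\end{equation}

For $b\in(0,1]$ and a set $F\subset P$, define
\[
D_F^b=\{X\in B_0:u_z(X)<bM\delta_z(X)\text{ for all }z\in\overline F\},\qquad g_F^b=G_{D_F^b}.
\]
We write $D^b_z$ and $g^b_z$ when $F=\{z\}$. By Lemma \ref{l:family}(a), $g_z^b\le u_z\le M\delta_z$. If $F\subset\overline B(z,s)$ and $b\le3/4$, then Lemma \ref{l:family}(b) gives $D_z^b\setminus D_F^{b+1/4}\subset\{\delta_z\le8s\}$. By the maximum principle,
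\begin{equation}\label{e:compare}
g_z^b\le g_F^{b+1/4}+8Ms.
\end{equation}

A pair $(Q,P')$ below $(R,P)$ is \emph{low} if $\ell(Q)\le\vartheta'/(10C_*)$ and
\[
g_{z_{P'}}^{1/2}\le\theta\ell(Q)\quad\text{on }B(x_Q+z_{P'},3C_*\ell(Q)).
\]
The \emph{tree} with top $(R,P)$ consists of the pairs below $(R,P)$ that are not contained in a low pair. Each maximal low pair becomes the top of a new tree. We start this procedure from a pair $(R_0,P_0)$. For $z\in P_0$, let $\mathcal T(z)$ be the family of cubes $R$ for which some top $(R,P)$ has $z\in P$.

\begin{lemma}\label{l:corona}
The parameters can be chosen so that $\sum_{R\in\mathcal T(z)}\sigma(R)\lesssim\sigma(R_0)$ for all $z\in P_0$.
\end{lemma}

\begin{proof}
Fix a top $(R,P)$ with $\ell(R)=1$, and fix $z\in P$. The \emph{stopping cubes} are the cubes $Q$ of the maximal low pairs $(Q,P')$ with $z\in P'$. They are disjoint.

If $\eta\ll\theta/M$, then \eqref{e:compare} gives $g_z^{1/4}\le2\theta\ell(Q)$ on $B(x_Q+z,2C_*\ell(Q))$ for every stopping cube. By \eqref{e:hit}, the path visits some ball $\overline B(x_Q+z,C_*\ell(Q))$ by the time it leaves $D_z^{1/4}$ with probability at most $C\theta$. We fix $\theta$ so that this is at most $1/4$. By \eqref{e:deep}, with probability at least $1/2$ the path leaves $D_z^{1/4}$ at a point $X\in B_0$ outside all these balls.

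Let $\mathcal U$ be the union of the balls $B(X',(9+2a_1)\delta_z(X'))$ over the points $X'\in B_0\cap\om_z$ with $u_z(X')\ge M\delta_z(X')/4$. These points have $\delta_z(X')\le C/M$ and satisfy \eqref{e:high}. By Vitali's lemma, $\sigma(\mathcal U-z)\le C/M$. Call a stopping cube \emph{covered} if $Q+z\subset\mathcal U$. Let $E_R$ be $R$ with the uncovered stopping cubes removed.

Consider the point $X$ above. If $X\in\pom_z$, then $X\in E_R+z$. Otherwise $u_z(X)=M\delta_z(X)/4$. With probability at least $c_0$, the path then exits $\om_z$ at a point $y\in B(X,9\delta_z(X))$, and $y\in R+z$ if $M$ is large. Suppose that $y\in Q+z$ for a stopping cube $Q$. Since $|X-x_Q-z|>C_*\ell(Q)$, we must have $\ell(Q)<\delta_z(X)$, and so $Q$ is covered. In every case $y\in E_R+z$. Hence $\omega_z(E_R+z)\ge c_0/2$. By Harnack's inequality, $\omega_{\om_z}^{X_R+z}(E_R+z)\gtrsim1$, with a constant independent of $M$.

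Call $R_0$ and all covered stopping cubes \emph{roots}. Among a root and the cubes of $\mathcal T(z)$ that descend from it through uncovered cubes only, the sets $E_R$ are disjoint. Let $\mathcal S$ be the sum in the statement, restricted to finitely many generations of $\dd$. Lemma \ref{l:pack} gives
\[
\mathcal S\le C\sigma(R_0)+CM^{-1}\mathcal S,
\]
with $C$ independent of $M$. We fix a large $M$, and then $\eta$.
\end{proof}

The geometry is extracted by a compactness argument.

\begin{lemma}\label{l:flat}
For each $\eps\in(0,1)$, the following holds for all large $S$, uniformly in $\om$. Let $0\in\pom$ and $|Y_0|\le3C_*$. Let $\phi$ be $M$-Lipschitz on $B(0,S)$, with $0\le\phi\le M\delta$ and $\phi(Y_0)\ge\theta$. Let $\CC$ be the component of $\{\delta>1/S\}\cap B(0,S)$ containing $Y_0$. Suppose that there are a vector $V$ and a grid of cubes of side $1/S$ such that $|\fint_I\nabla\phi-V|\le1/S$ for every cube $I\subset\CC$ of the grid. Then the three conditions of Theorem \ref{t:WHSA} hold with $x_Q=0$, $\ell(Q)=1$ and $K_0=4C_*$.
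\end{lemma}

\begin{proof}
Take counterexamples with $S\to\infty$, and pass to limits of $\delta$, $\phi$, $Y_0$ and $V$. Let $\om'$ be the component of $\{\delta>0\}$ containing $Y_0$ in the limit. On $\om'$ we have $\nabla\phi=V$, so $\phi$ agrees there with an affine function. This function is non-negative on $\om'$, positive at $Y_0$ and zero on $\partial\om'$. The set $\partial\om'$ meets the segment $[0,Y_0]$, because $0\notin\om'$. Therefore $V\ne0$, and $\om'$ is the half-space on which the affine function is positive. Moving this half-space inwards by $\eps/4$ gives an admissible $H$ for all late terms of the sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:UR}]
Fix $\eps$. Take a power of two $S>2M/\theta$ as in Lemma \ref{l:flat}, and a power of two $S'\ge12(n+1)S$. A larger constant $K$ will be chosen last. From now on constants may depend on $\eps$. For $Q\in\dd$ and $z\in\ree$, let $P^+=P^+(Q,z)$ be the dyadic cube of side $S'\ell(Q)$ containing $z$. Call $z$ \emph{central for $Q$} if $B(z,3S\ell(Q))\subset P^+$. At least half of each $P^+$ is central.

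Let $(R,P)$ be a top, with $\ell(R)=1$. Let $\mathcal B$ be the set of $(Q,z)$ such that $Q$ is not $\eps$-flat, $z$ is central for $Q$, and $z\in P'$ for a pair $(Q,P')$ of this tree. We shall prove that
\begin{equation}\label{e:tree}
\sum_Q\sigma(Q)\,|\{z:(Q,z)\in\mathcal B\}|\lesssim\sigma(R)|P|.
\end{equation}
Apart from boundedly many generations, every $Q\subset R_0$ has half of $P_0$ central. Summing \eqref{e:tree} over the trees and using Lemma \ref{l:corona} therefore gives
\[
\sum_{\substack{Q\subset R_0\\Q\text{ not $\eps$-flat}}}\sigma(Q)\lesssim\sigma(R_0)+\fint_{P_0}\sum_{R\in\mathcal T(z)}\sigma(R)\,dz\lesssim\sigma(R_0),
\]
and Theorem \ref{t:WHSA} finishes the proof.

In \eqref{e:tree} we may discard the boundedly many generations with $K\ell(Q)>\eta\vartheta'/10$. We may also discard the $z$ with $\dist(x_Q+z,\partial B_0)\le K\ell(Q)$. Indeed, these form a fraction $O(\ell(Q))$ of $P$, and $\sum_{Q\subset R}\sigma(Q)\ell(Q)\lesssim1$. For the remaining $(Q,z)$ we write $\ell=\ell(Q)$ and note that $P^+\subset P$.

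\medskip\noindent\emph{Step 1: two summable quantities.}
For almost every $z'\in P$, define a measure on $\om_{z'}$ by
\[
\nu_{z'}=(Lg_{z'}^{3/4}+f)|_{\om_{z'}}+g_{z'}^1\,|\nabla_X\nabla_zu_{z'}|^2\,dX.
\]
Its mass is $O(1)$ by (D4) and Lemma \ref{l:family}(d). The regions $U_Q=\{Y\in B(x_Q,K\ell):\delta(Y)\ge\ell/K\}$ have bounded overlap.

Next let $V_{z'}$ be the limit of $\nabla_zu_{z'}(\gamma_s)$ as the path leaves $D_{z'}^1$, and put $V_F=\fint_FV_{z'}\,dz'$. Let $P''(z')$ be the dyadic cube of side $\ell/S$ containing $z'$, and set
\[
\Delta_{P^+}=\fint_{P^+}|V_{P''(z')}-V_{P^+}|^2\,dz'.
\]
For a fixed path, $z'\mapsto V_{z'}$ is bounded. Orthogonality of its dyadic martingale differences gives $\sum_{P^+\subset P}|P^+|\Delta_{P^+}\lesssim|P|$. With $z^+$ the center of $P^+$, define
\[
\mathcal E(Q,P^+)=\fint_{P^+}\nu_{z'}(U_Q+z')\,dz'+\EE\big[\Delta_{P^+};\ \gamma_{\tau_{z^+}}\in B(x_Q+z^+,K\ell)\big].
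\]
For fixed $P^+$, the relevant cubes $Q$ all have the same size, so the balls in the last term have bounded overlap. Therefore
\[
\sum_Q\int_P\mathcal E(Q,P^+(Q,z))\,dz\lesssim|P|.
\]
To prove \eqref{e:tree}, it remains to show that $\mathcal E(Q,P^+)\gtrsim\ell^n$ for each remaining $(Q,z)\in\mathcal B$.

\medskip\noindent\emph{Step 2: a point far from the boundary.}
Let $(Q,P')$ be the pair with $z\in P'$, and put $z_*=z_{P'}$ and $g=g_{z_*}^{1/2}$. This pair is not low, so $g(X_0)>\theta\ell$ at some $X_0\in B(x_Q+z_*,3C_*\ell)$. In particular $X_0\in B_0$, and hence $B(x_Q+z,K\ell)\subset B_0\setminus\supp f$.

For $K_1\ge2S$, let $O$ be the component of $\{\delta_{z_*}>\ell/S\}\cap B(X_0,K_1\ell)$ containing $X_0$. On the part of $\partial O$ off the sphere, $g\le M\ell/S\le\theta\ell/2$. Since $g$ is a subsolution, (D3) gives
\[
\theta\ell\le\tfrac12\theta\ell+CK_1^{-\alpha}\sup_{\overline O}g.
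\]
We fix $K_1$ so large that $g(X^+)\ge10M\diam P^+$ at some $X^+\in\overline O$. Then $\delta_{z_*}(X^+)\ge10\diam P^+$, and by \eqref{e:compare},
\begin{equation}\label{e:plus}
g_{P^+}^{3/4}(X^+)\ge\ell.
\end{equation}
The set $\CC_1=\big(O\cup B(X^+,2\diam P^+)\big)-z_*$ is connected and lies in $\{\delta>\ell/S\}$. It contains $X^+-z'$ for every $z'\in P^+$. Let $\CC_2$ and $\CC_3$ be its neighborhoods of widths $\ell/(4S)$ and $\ell/(2S)$. For large $K$ they lie in $U_Q$.

\medskip\noindent\emph{Step 3: oscillation in $X$.}
The constants in this step do not depend on $K$. Let $\beta$ be small, and suppose that $z'\in P^+$ satisfies $\nu_{z'}(U_Q+z')\le\beta\ell^n$.

By \eqref{e:plus} and the local maximum principle, $g_{z'}^{3/4}$ has average $\gtrsim\ell$ on $B(X^+,\ell/(4S))$. The expected time spent in this ball is $O(\ell^2)$ from any point. So the path visits it before leaving $D_{z'}^{3/4}$ with probability $\gtrsim\ell^n$.

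If $\CC_2+z'$ contained a contact point, Lemma \ref{l:family}(c) would give a ball of radius comparable to $\ell$ in $\CC_3+z'$, disjoint from $D_{z'}^{3/4}$. By (D2), the path would then leave $D_{z'}^{3/4}$ inside $\CC_3+z'$ with probability $\gtrsim\ell^n$. This is impossible for small $\beta$.

Thus $\CC_2+z'\subset D_{z'}^1$. By \eqref{e:plus} and Harnack's inequality, $g_{z'}^1\gtrsim\ell$ within distance $\ell/(8S)$ of $\CC_1+z'$. The second term of $\nu_{z'}$, Poincar\'e's inequality and interior estimates now give
\begin{equation}\label{e:oscX}
\operatorname*{osc}_{\CC_1+z'}\nabla_zu_{z'}\lesssim\sqrt\beta.
\end{equation}
In particular, if $\mathcal E(Q,P^+)\le\beta^2\ell^n$, then \eqref{e:oscX} holds for all $z'$ outside a fraction $\beta$ of $P^+$.

\medskip\noindent\emph{Step 4: oscillation in $z$.}
Put $m_F(X)=\fint_F\nabla_zu_{z'}(X)\,dz'$ and
\[
q(X)=\fint_{P^+}|m_{P''(z')}(X)-m_{P^+}(X)|^2\,dz'.
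\]
For $F\subset P^+$, the function $m_F$ is a bounded solution in $D_{P^+}^1$, where it equals $\EE_XV_F$. By Jensen's inequality, $q(X)\le\EE_X\Delta_{P^+}$ there. By \eqref{e:plus} and Lemma \ref{l:family}(c), the set $D_{P^+}^1$ contains a ball about $X^+$ of radius comparable to $\ell$.

Suppose that $q(X^+)\ge\beta$. Then $q\ge\beta/2$ on a smaller ball, of radius $c(\beta)\ell$. As in Step 3, the path visits this ball before leaving $D_{P^+}^1$ with probability at least $c(\beta)\ell^n$. Restarting the path at this visit does not change $\Delta_{P^+}$. By (D3), the restarted path fails to exit $\om_{z^+}$ in $B(x_Q+z^+,K\ell)$ with probability $O(K^{-\alpha})$. Since $\Delta_{P^+}$ is bounded, choosing $K$ large in terms of $\beta$ gives $\mathcal E(Q,P^+)\ge c(\beta)\ell^n$.

\medskip\noindent\emph{Step 5: conclusion.}
Suppose that $\mathcal E(Q,P^+)<\min(\beta^2,c(\beta))\ell^n$. Then $q(X^+)<\beta$, and \eqref{e:oscX} holds outside a fraction $\beta$ of $P^+$. For every dyadic cube $P''\subset P^+$ of side $\ell/S$ with $X_0-P''\subset\CC_1$, we obtain
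\[
|m_{P''}(X_0)-m_{P^+}(X^+)|\le C\sqrt\beta.
\]
Here $C$ is independent of $\beta$ and $K$. We fix $\beta$ so that the right side is at most $1/S$, and then we fix $K$.

Keep the point $X_0$ fixed and let the domain move: define $\phi(Y)=u_{X_0-Y}(X_0)$. This function is $M$-Lipschitz and satisfies $0\le\phi\le M\delta$. At $Y_0=X_0-z_*$ it is at least $\theta\ell$. Since $z$ is central, $X_0-B(x_Q,S\ell)\subset P^+$. The mean of $\nabla\phi$ on $X_0-P''$ is $-m_{P''}(X_0)$. After rescaling, Lemma \ref{l:flat} applies with $V=-m_{P^+}(X^+)$ and shows that $Q$ is $\eps$-flat. This contradicts $(Q,z)\in\mathcal B$. Hence $\mathcal E(Q,P^+)\gtrsim\ell^n$, and \eqref{e:tree} follows.
\end{proof}

\end{document}
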